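# On–off polarization encoding for 5-GHz quantum key distribution beyond the decoy-state BB84 limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-speed quantum key distribution (QKD) systems mostly run decoy-state BB84, which draws no key from multi-photon pulses. At small transmittance $\eta$, this caps the secure key rate at $\eta/\mathrm e$ bits per pulse. We propose a protocol that switches the two polarization modes on and off, keeps the pulses with both modes on in the raw key, and obtains key from every photon number. We prove its composable finite-key security against general attacks. For a model of a 5-GHz link over 150 km, with $\eta=10^{-3}$, a 0.5% error rate and 100-s blocks, the expected rate is at least 1.86 Mbps. This exceeds the 1.076 Mbps recently demonstrated, the 1.54 Mbps of asymptotic decoy-state BB84 at the same error rate, and the 1.84 Mbps that BB84 cannot pass even without noise. We also prove that the optimal rate of laser pulses with polarization analyzers and photon counters is $\eta/(2\ln2)$ in the limit of high loss and low noise. The work is theoretical, and all rates are evaluated from closed formulas.

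## I. Introduction

Quantum key distribution (QKD) lets two distant users establish a key whose secrecy follows from quantum mechanics [1]. The decoy-state method [2] made this practical with laser pulses, and the secure key rate (SKR) has since grown with the clock rate. Integrated transmitters have reached Mbps rates over 100 km [3]. Zhang *et al.* recently ran one-decoy BB84 [4] at 5 GHz and obtained 1.076 Mbps over 150 km, with a quantum bit error rate (QBER) near 0.5% [5].

However, BB84 leaves limited room for further gains per pulse. Once Alice reveals her basis, an eavesdropper (Eve) who holds one lost photon knows the bit. Pulses of mean photon number $\mu$ therefore yield at most

$$\eta\mu\,\mathrm e^{-(1-\eta)\mu}\le\frac{\eta}{\mathrm e(1-\eta)}\tag{1}$$

bits each. At QBER $Q$, the usual asymptotic rate is $\eta\max_\mu\mu[\mathrm e^{-\mu}(1-h(Q))-h(Q)]$, where $h$ is the binary entropy. This equals $0.309\eta$ for $Q=0.5\%$. Tighter finite-key statistics [6] can approach these values but cannot pass them.

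Multi-photon pulses can give key when Alice reveals less. SARG04 achieves this at the price of heavy sifting [7]. The closest work to ours is that of Grazioso and Grosshans [8], who replaced sifting by reverse reconciliation. They used equally bright states on a great circle of the Poincaré sphere, and obtained $0.324\eta$ with four states and decoys. Their rates are asymptotic and error-free, and they give no upper bound. Wang, Corrigan and Lütkenhaus studied BB84 without basis announcements numerically, with noise and finite keys but without decoys, and found no general advantage over BB84 [9].

In this work, we combine the sifting-free reconciliation of Ref. [8] with on–off modulation of each polarization mode. We give a finite-key proof that treats all photon numbers together and covers a passive, biased receiver. At the clock rate, block length and QBER of Ref. [5], the resulting SKR exceeds Eq. (1). We then determine the high-loss optimum for this class of hardware, which is 1.96 times the BB84 value.

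## II. QKD system and key extraction

### A. QKD system

In each of $N$ rounds, Alice independently chooses a setting $x$ with probability $\pi_x$. The setting specifies the mean photon numbers $(\lambda_H,\lambda_V)$ of the two modes and a label, *signal* or *decoy*. She sends a coherent state with relative phase $\varphi$ and uniformly random global phase, denoted $\rho_{x,\varphi}$. The phase $\varphi$ is uniform on $[0,2\pi)$, except in one decoy setting specified below.

Bob passively routes each photon to a Z ($H/V$) analyzer with probability $p$, and to an X or Y analyzer with probability $q/2$ each, where $q=1-p$. His six threshold detectors are identical, and their loss and dark counts are attributed to the channel. Eve controls the channel and may attack all rounds jointly.

The post-processing has four steps.

1. Alice announces the labels. A *key round* is a signal round with exactly one click, located in the Z analyzer. The settings, phases and clicks of all other rounds are published.
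2. Bob's outcomes $z\in\{H,V\}$ in the key rounds form the raw key. Alice never discloses her settings in these rounds.
3. Bob sends a syndrome and a verification hash, of fixed total length $L$. Alice recovers his string, and they abort if verification fails. A wrong string passes with probability at most $\epsilon_{\rm cor}$.
4. Alice computes and announces a length $\ell$, and both users apply two-universal hashing.

### B. Secure key length

Let $P_x(k,l)$ be the Poisson probability of $k$ photons in $H$ and $l$ photons in $V$. Define

$$P(k,l)=\sum_{x\ \rm signal}\pi_xP_x(k,l),\qquad D=\sum_{k,l}P(k,l)|k,l\rangle\langle k,l|.$$

We write $|k,l;z\rangle$ for a register at Alice that records the emitted photon numbers, together with one photon of polarization $z$ at Bob. The vectors $|k+1,l;H\rangle$ and $|k,l+1;V\rangle$ span the *block* $J=(k,l)$. Pure loss populates only one vector of this block,

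$$v_J\propto\sqrt{A_H}\,|k+1,l;H\rangle+\sqrt{A_V}\,|k,l+1;V\rangle,$$

where $A_H=(k+1)P(k+1,l)$ and $A_V=(l+1)P(k,l+1)$. Let $v_J^\perp$ be the unit vector orthogonal to it in the block. We call the remaining vectors, $|0,l;H\rangle$ and $|k,0;V\rangle$, *flips*.

For bounded weights $f_J,f_*\ge0$, set

$$F=\sum_Jf_J|v_J^\perp\rangle\langle v_J^\perp|+f_*\Pi_{\rm flip},\qquad G(k,l,z)=-\log_2\langle k,l;z|2^{-F}|k,l;z\rangle.\tag{2}$$

We regard $G$ as a diagonal operator. A key round is credited $G$ bits and charged $F$ bits of disturbance. This is the tangent bound on the relative entropy of coherence [10], for which we prove a finite-size version directly.

Neither $F$ nor $G$ is observed, so we estimate them with two bounded *scores* $g$ and $t$. Each score is a function of $x$, $\varphi$ and the click pattern $y$, and vanishes when there is no click. On key rounds, $t=0$ and $g$ is independent of $\varphi$. With Bob's measurement operators $E_y$, a score $c$ defines the operator

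$$W[c]=\sum_x\pi_x\,\mathbb E_\varphi\sum_yc(x,\varphi,y)\,\rho_{x,\varphi}^T\otimes E_y.$$

The scores are *admissible* if

$$W[g]\le p\,D^{1/2}GD^{1/2},\qquad W[t]\ge p\,D^{1/2}FD^{1/2}.\tag{3}$$

The right-hand sides are zero unless Bob receives exactly one photon.

**Theorem 1.** *Let $g,t$ be admissible. Let $B\ge\|F\|$, with $G-g\le B$ on all key rounds. Fix $s>0$ such that $sB<1$, $sg>-1$ and $st<1$, and put*

$$S_G=\frac{1-sB}{s}\Big[\sum_i\ln(1+sg_i)-\ln\frac1{\epsilon_1}\Big],\qquad S_F=\frac{1+sB}{s}\Big[-\sum_i\ln(1-st_i)+\ln\frac1{\epsilon_2}\Big].$$

*Let $\Lambda$ be an a priori upper bound on $S_G-S_F$. The protocol with*

$$\ell=\max\big\{0,\lfloor S_G-S_F-L-2\log_2(\Lambda/\epsilon_3)\rfloor\big\}\tag{4}$$

*is composably secure against general attacks, with error at most $\epsilon_1+2\sqrt{\epsilon_2}+\epsilon_3+\epsilon_{\rm cor}$.*

The proof is given in Appendix A.

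### C. States preparation and scores

The signal settings are $(\mu,0)$ and $(0,\mu)$, each with probability $u$, and $(\mu,\mu)$ with probability $w$. Pulses with both modes on serve as tests in the coherent one-way protocol [11]. Here they stay in the raw key.

Alice treats Bob's outcomes on these pulses as erasures, and pays one syndrome bit for each. In return, an eavesdropper whose photons are all horizontal cannot exclude that the vertical mode was on, however many photons she holds. She must then allow for Bob's outcome being $V$.

Write $b_k=\mathrm e^{-\mu}\mu^k/k!$. In every block $(0,l)$ or $(k,0)$ other than $(0,0)$, the less likely outcome has the same probability,

$$a=\frac{wb_0}{u+2wb_0}.$$

In all other blocks the two outcomes are equally likely. With no noise, ideal estimation and $2u+w=1$, the rate at high loss is

$$\frac R\eta=\sum_J(A_H+A_V)\,h\Big(\frac{A_H}{A_H+A_V}\Big)-2w\mu=2u\mu b_0+2\mu(1-b_0)\big[(u+2wb_0)h(a)-2wb_0\big].\tag{5}$$

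This equals 0.566 for $\mu=1.4$ and $w=1/4$.

For finite keys we use $p=0.96$, $\mu=1.4$, $\nu=0.02$, $\tau=0.2$ and the settings in Table I. The setting $(\tau,\tau)$ uses the four phases $\varphi\in\{0,\pi/2,\pi,3\pi/2\}$ with equal probability.

**Table I.** Settings and their probabilities.

| Label | $(\lambda_H,\lambda_V)$ | Probability of each |
|---|---|---|
| signal | $(\mu,0)$, $(0,\mu)$ | $u=0.366$ |
| signal | $(\mu,\mu)$ | $w=0.244$ |
| decoy | $(\mu,\nu)$, $(\nu,\mu)$ | 0.0045 |
| decoy | $(0,\nu)$, $(\nu,0)$ | 0.002 |
| decoy | $(0,0)$ | 0.001 |
| decoy | $(\tau,\tau)$ | 0.01 |

We take $f_*=0$ and $f_{(0,0)}=7$. We take $f_J=7.4$ when exactly one index of $J$ is zero, and $f_J=13$ otherwise.

On single Z clicks, the score $g$ is given by Table II. Single X or Y clicks are scored by $t$. If the detector that fired has equatorial phase $\varphi_B$, then

$$t=\begin{cases}312\,[\cos^2(\varphi-\varphi_B)-\cos(\varphi-\varphi_B)]&\text{for }(\mu,\mu),\\ 27300&\text{for }(\tau,\tau)\text{ with }\varphi_B=\varphi+\pi.\end{cases}\tag{6}$$

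A *cross click* is an event in which a Z detector fires together with an X or Y detector. Such events bound the multi-photon arrivals, as in Ref. [12]. A cross click scores $g=-36$ and $t=2$ for $(\mu,\mu)$, and $g=-12$ for the other two signal settings. All remaining scores are zero. Appendix B proves that these scores are admissible.

**Table II.** Scores of single Z clicks. Here $\lambda$ is the intensity of the mode that clicked, and $\lambda'$ is that of the other mode. The entries are rounded values of the coefficients defined by Eq. (B2). The last column is used in Appendix C.

| $(\lambda',\lambda)$ | $\pi_xg$ | $g$ | $2\pi_xg\,[(1-Q)\lambda+Q\lambda']$ at $Q=0.005$ |
|---|---|---|---|
| $(\mu,\mu)$ | 0.237035 | 0.9715 | 0.66370 |
| $(\mu,\nu)$ | 8.525359 | 1894.5 | 0.45866 |
| $(\mu,0)$ | −8.414998 | −22.99 | −0.11781 |
| $(0,\mu)$ | 0.017284 | 0.0472 | 0.04815 |
| $(0,\nu)$ | 3.984167 | 1992.1 | 0.15857 |
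| $(0,0)$ | −3.909537 | −3909.5 | 0 |

## III. Results

Theorem 1 holds for every channel. To evaluate the rate, we assume that each photon is detected with probability $\eta$ and is independently depolarized, with error probability $Q$ in every basis.

The syndrome budget is one bit per key round with both modes on, plus $1.16\,h(Q)$ bits per other key round. It is fixed in advance from the expected counts. It exceeds the Slepian–Wolf limit by far more than the statistical fluctuations of a block.

We take $N=5\times10^{11}$, corresponding to 100 s at 5 GHz, and $Q=0.005$. The analysis parameters are $s=10^{-5}$, $B=26$, $\Lambda=10^4N$, $\epsilon_1=\mathrm e^{-22}$, $\epsilon_2=\mathrm e^{-44}$ and $\epsilon_3=\epsilon_{\rm cor}=10^{-11}$. The total security error is below $10^{-9}$.

**Theorem 2.** *In this model, for $\eta\le0.01$, the length (4) evaluated on Bob's raw key satisfies*

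$$\mathbb E\,\ell\ \ge\ 0.96\,N\eta\,(0.408-6.4\eta)-6.7\times10^6.\tag{7}$$

Appendix C gives the calculation.

The 150-km link of Ref. [5] has 27 dB of fiber loss and detectors with at least 64% efficiency. Allowing 1.1 dB for the receiver gives $\eta=10^{-3}$. Equation (7) then gives **1.86 Mbps**, or $0.372\eta$ bits per pulse. Table III compares this with the existing rates and limits.

**Table III.** SKR at 5 GHz and $\eta=10^{-3}$. Only the first row is a measurement.

| Scheme | QBER | Block | SKR (Mbps) |
|---|---|---|---|
| One-decoy BB84, 150 km [5] | 0.47% | 100 s | 1.076 |
| BB84, ideal decoys and reconciliation | 0.5% | infinite | 1.54 |
| Upper bound (1) for BB84 | any | infinite | 1.84 |
| **This work, Eq. (7)** | **0.5%** | **100 s** | **1.86** |
| This work, Eq. (5) | 0 | infinite | 2.83 |

The receiver loss is our assumption, but the gain over the first row does not depend on it. At the reported QBER, the BB84 formula gives less than $0.315\eta$, so the measured rate requires $\eta\ge6.8\times10^{-4}$. Even at that value, Eq. (7) gives 1.25 Mbps.

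For 200 km we take $\eta=1.25\times10^{-4}$. The same settings give 177 kbps, compared with the 105 kbps measured in Ref. [5]. A recent twin-field experiment, which needs a middle station, obtained 95 kbps per wavelength at this distance [13].

Richer modulation raises the rate further when the noise is low. The next two theorems, proved in Appendices D and E, identify the limit.

**Theorem 3.** *Let the polarization be uniform on the Poincaré sphere, with two values of the total intensity. For every $\zeta>0$, the parameters can be chosen so that the asymptotic rate given by Theorem 1 is at least $[1/(2\ln2)-\zeta]\eta$ for all sufficiently small $\eta$ and $Q$.*

**Theorem 4.** *Suppose Alice sends laser pulses with arbitrary intensities and polarizations. Suppose Bob measures each pulse separately, using polarization-independent splitters or switches, two-port polarization analyzers and photon counters. Over a pure-loss channel, no subsequent public discussion gives an asymptotic rate above $\eta/[2(1-\eta)\ln2]$ bits per pulse.*

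The optimal rate at high loss and vanishing noise is therefore $0.721\eta$, compared with $0.368\eta$ for BB84.

## IV. Discussion and conclusion

The gain comes from Alice knowing whether a mode was on, while Eve knows only whether she caught a photon from it. This argument does not depend on the photon number of the bright mode, so a decoy estimate on the other mode covers all photon numbers at once. The limiting rate $\eta/(2\ln2)$ coincides with the per-mode rate of ideal continuous-variable QKD with coherent states [14]. Here it is reached without a local oscillator or any coherence between pulses. Receivers that use those resources lie outside Theorem 4.

The protocol has not been implemented, and it makes demands beyond Ref. [5]:

- The test arm needs a second analyzer.
- The transmitter needs additional intensity levels and a uniformly random relative phase. The chip in Ref. [5] modulates the required degrees of freedom, but accurate operation with these settings at 5 GHz remains to be shown.
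- The raw key needs a code for both erasures and errors. Each additional syndrome bit per hundred raw bits would cost about $0.016\eta$.

Like the formula used in Ref. [5], Theorem 1 assumes exact, independent source states. In the rate model, dark counts and timing crosstalk enter only through $Q$. Our margin is about 20% over asymptotic BB84 at equal QBER. It is about 1% over the noiseless bound (1), and this smaller margin is sensitive to the model.

In conclusion, on–off polarization encoding yields a composably secure key from multi-photon pulses at a realistic QBER and block length. In a model of the 5-GHz, 150-km link, it exceeds every rate available to BB84 with announced bases. At high loss and vanishing noise, the same method attains the optimum for laser pulses and polarization analyzers.

## Appendix A: Proof of Theorem 1

**Equivalent description.** Except with probability $\epsilon_{\rm cor}$, Alice either aborts or holds Bob's string. We may therefore evaluate $g$ on Bob's string and prove secrecy of his key.

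Let $\Sigma$ be the transpose of Alice's average state. Alice can prepare $(\Sigma^{1/2}\otimes I)\sum_{k,l}|k,l\rangle|k,l\rangle$ and send the second half. She then chooses $(x,\varphi)$ by a measurement with operators $\Sigma^{-1/2}\pi_x\rho_{x,\varphi}^T\Sigma^{-1/2}$, weighted by the distribution of $\varphi$.

The signal label alone is obtained with the Kraus operator $D^{1/2}\Sigma^{-1/2}$. In a key round, $\varphi$ is never used. Alice can thus obtain her setting by measuring $(k,l)$ and drawing $x$ with probability $\pi_xP_x(k,l)/P(k,l)$.

Bob's measurement commutes with his photon number, so we measure that number first. Any degrees of freedom of a single photon other than polarization are given to Eve. Set $F=G=0$ outside the one-photon key rounds. After conjugation by $\Sigma^{-1/2}$, Eq. (3) states that $g-G$ and $F-t$ have nonpositive mean operators.

**Concentration.** Suppose a fixed measurement on each round gives a variable $\xi_i$ with mean operator $\Xi\le0$, and $1+s\xi_i>0$. Then $0\le I+s\Xi\le I$. For any joint state $\rho$,

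$$\mathbb E\prod_i(1+s\xi_i)=\mathrm{Tr}\,\rho\,(I+s\Xi)^{\otimes N}\le1.$$

Markov's inequality gives $\sum_i\ln(1+s\xi_i)\le\ln(1/\epsilon)$ except with probability $\epsilon$. This is the test-factor method of Ref. [15]. We apply it twice.

In the actual protocol, take $\xi=g-G$. Since $G\ge0$,

$$\ln[1+s(g-G)]\ge\ln(1+sg)-\frac{sG}{1-sB}.$$

Hence the event $\Omega=\{\sum_iG_i\ge S_G\}$ fails with probability at most $\epsilon_1$.

Next, consider measuring $F$ on the one-photon key rounds instead, and take $\xi=F-t$. Since $\ln(1+sF)\ge sF/(1+sB)$, we have $\sum_iF_i\le S_F$ except with probability $\epsilon_2$.

**Guessing probability.** Measure completely all rounds other than the one-photon key rounds, and give the results $c$ to Eve. These results determine $S_F$. Let $\psi_c$ be the unnormalized state of the remaining registers, purified by Eve. Let $\Pi_c$ project onto $\sum_iF_i\le S_F$.

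We have $\sum_c\|(I-\Pi_c)\psi_c\|^2\le\epsilon_2$. Discarding the complement of $\Omega$, and then replacing each $\psi_c$ by $\Pi_c\psi_c$, changes the secrecy error by at most $\epsilon_1+2\sqrt{\epsilon_2}$.

Fix an announced length $\ell\ge1$, and put $\kappa=\ell+L+2\log_2(\Lambda/\epsilon_3)$. On $\Omega$, Eq. (4) implies $\sum_iG_i\ge S_F+\kappa$. Let $\Theta_{\mathbf z}$ project onto the basis vectors that have Bob's string $\mathbf z$ and satisfy this inequality. The measurement operator for the joint event "string $\mathbf z$, length $\ell$, verification passed, and $\Omega$" is at most $\Theta_{\mathbf z}$.

Vectors with equal $z$ and different $(k,l)$ are not coupled by $F$. Thus $\Theta_{\mathbf z}2^{-\sum F_i}\Theta_{\mathbf z}$ is diagonal, with entries $2^{-\sum G_i}$. Using $\Pi_c\le2^{S_F-\sum F_i}$,

$$\|\Pi_c\Theta_{\mathbf z}\Pi_c\|=\|\Theta_{\mathbf z}\Pi_c\Theta_{\mathbf z}\|\le2^{S_F}\,2^{-S_F-\kappa}=2^{-\kappa}.$$

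For any measurement $\{M_{\mathbf z}\}$ by Eve, it follows that

$$\sum_{c,\mathbf z}\langle\psi_c|\Pi_c\Theta_{\mathbf z}\Pi_c\otimes M_{\mathbf z}|\psi_c\rangle\le2^{-\kappa}.$$

The reconciliation messages multiply this guessing probability by at most $2^L$.

By the leftover hash lemma [16], hashing a subnormalized string with guessing probability $p_{\rm g}$ to $\ell$ bits has secrecy error at most $\frac12\sqrt{2^\ell p_{\rm g}}$. Here this is at most $\epsilon_3/(2\Lambda)$. Summing over at most $\Lambda$ positive lengths completes the proof. ∎

## Appendix B: Admissibility of the scores

Zero-photon arrivals have zero score. We treat one-photon arrivals first.

**The score $t$.** Define

$$d_J=\frac{|k+1,l;H\rangle}{\sqrt{k+1}}-\frac{|k,l+1;V\rangle}{\sqrt{l+1}}.$$

On block $J$, the operator $D^{1/2}FD^{1/2}$ equals $f_J\frac{A_HA_V}{A_H+A_V}|d_J\rangle\langle d_J|$.

Let $\chi^\perp$ be the polarization orthogonal to the one sent, and let $\lambda_{\rm tot}=\lambda_H+\lambda_V$. At fixed total photon number, $\rho_{x,\varphi}^T\otimes|\chi^\perp\rangle\langle\chi^\perp|$ has rank one. Its defining vector has component

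$$\mathrm e^{-\mathrm il\varphi}\sqrt{P_x(k,l)\lambda_H\lambda_V/\lambda_{\rm tot}}\;d_J$$

in block $J$. Averaging over $\varphi$ removes all cross terms and leaves

$$T_x=\sum_JP_x(J)\frac{\lambda_H\lambda_V}{\lambda_{\rm tot}}|d_J\rangle\langle d_J|+T_x^{\rm flip}.\tag{B1}$$

Here $T_x^{\rm flip}$ is diagonal. Its entries are $P_x(0,l)\lambda_V/\lambda_{\rm tot}$ on $|0,l;H\rangle$ and $P_x(k,0)\lambda_H/\lambda_{\rm tot}$ on $|k,0;V\rangle$.

With only four phases, the average is still positive. It agrees with Eq. (B1) when one photon is emitted, because the phase exponents then differ by at most two.

For the four equatorial detectors,

$$\sum_{\varphi_B}\tfrac12\big[\cos^2(\varphi-\varphi_B)-\cos(\varphi-\varphi_B)\big]|\varphi_B\rangle\langle\varphi_B|=|\chi^\perp\rangle\langle\chi^\perp|.$$

Equation (6) therefore gives $W[t]/p=13w\,T_{(\mu,\mu)}+5.6875\,T_{(\tau,\tau)}$. With $a=0.12372$, the second condition in Eq. (3) reduces to three cases.

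- For $k,l\ge1$, we have $A_H=A_V=w\mu b_kb_l$, and $f_J=13$ gives equality.
- When exactly one index is zero, we need $f_J(1-a)\le13/2$. The left side is 6.485.
- For $J=(0,0)$, we need $7(u+wb_0)\mu b_0\le13w\mu b_0^2+5.6875\,\tau\mathrm e^{-2\tau}$. The two sides are 1.0299 and 1.0325.

**The score $g$.** By symmetry, consider $z=V$. Then $G=0$ for $l=0$. In the other cases, Eq. (2) gives the following values and lower bounds.

| $(k,l)$ | $2^{-G}$ | Lower bound on $G$ |
|---|---|---|
| $k=0,\ l=1$ | $(1+2^{-7})/2$ | $G_0=0.9887$ |
| $k=0,\ l\ge2$ | $1-a+2^{-7.4}a$ | $G_1=0.1893$ |
| $k\ge1,\ l=1$ | $a+2^{-7.4}(1-a)$ | $G_2=2.9555$ |
| $k\ge1,\ l\ge2$ | $(1+2^{-13})/2$ | $G_3=0.9998$ |

We use the vacuum-plus-weak-decoy combination [17] for a single mode,

$$\Delta_l=\frac{\mu^2b_0\,\mathrm e^{\nu}}{\nu(\mu-\nu)}\cdot\frac{\mathrm e^{-\nu}\nu^l}{l!}-\frac{\nu}{\mu-\nu}\,b_l-\frac{(\mu+\nu)b_0}{\nu}\,\delta_{l0}.$$

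It satisfies $\Delta_0=0$, $\Delta_1=b_1$ and $\Delta_l\le0$ for $l\ge2$. Put $b_l'=b_l-b_0\delta_{l0}$ and

$$\alpha=(u+wb_0)G_1-wb_0G_3=0.020516,$$
$$\beta=(u+wb_0)G_0-wb_0G_2-\alpha=0.223006.$$

The scores in Table II are defined by expanding

$$\sum_x\pi_xg(x,V)P_x(k,l)=wb_k\big[G_3b_l'+(G_2-G_3)\Delta_l\big]+\delta_{k0}\big[\alpha b_l'+\beta\Delta_l\big]\tag{B2}$$

in products of Poisson distributions with means $0$, $\nu$ and $\mu$.

The right side vanishes for $l=0$. For $k=0$, it equals $(u+wb_0)b_1G_0$ at $l=1$ and is at most $(u+wb_0)b_lG_1$ for $l\ge2$. For $k\ge1$, it equals $wb_kb_1G_2$ at $l=1$ and is at most $wb_kb_lG_3$ for $l\ge2$. It is thus at most $P(k,l)G(k,l,V)$ for all $k,l$. Since $W[g]$ is diagonal on one-photon arrivals, this proves the first condition in Eq. (3).

**Arrivals of $r\ge2$ photons.** The routing is independent of polarization. A cross click therefore has probability $1-p^r-q^r$ for every state. This is at least $rp^{r-1}q\ge p^r/12$, and also at least $rpq^{r-1}\ge48q^r$.

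Single Z clicks have total probability at most $p^r$, and Eq. (B2) is bounded by

$$PG\le3wb_kb_l+u(b_k\delta_{l0}+\delta_{k0}b_l).$$

The cross-click scores $-36$ and $-12$ consequently give $W[g]\le0$.

Single X or Y clicks have total probability at most $q^r$. Their scores are negative only for $(\mu,\mu)$, where $t\ge-78$. Since $2>78/48$, the cross-click score gives $W[t]\ge0$. ∎

## Appendix C: Proof of Theorem 2

In the channel model, the detectors receive independent Poisson counts with means $m_j$ that sum to $\eta\lambda_{\rm tot}$. Detector $j$ fires alone with probability

$$\mathrm e^{-\eta\lambda_{\rm tot}}(\mathrm e^{m_j}-1)\in[(1-\eta\lambda_{\rm tot})m_j,\ m_j].$$

A cross click has probability at most $pq(\eta\lambda_{\rm tot})^2$. All means below are per pulse and in units of $\eta p$.

**The score $g$.** The last column of Table II sums to 1.21127. We use

$$s^{-1}\ln(1+sg)\ge g-\frac{sg^2}{2\min\{1,1+sg\}}.$$

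The sum of the products of the last two columns is below 1189, so the logarithm costs less than 0.00596. The factors $1-\eta\lambda_{\rm tot}$ on the positive entries cost at most $2.59\eta$. Cross clicks cost at most $3.45\eta$. The mean of $s^{-1}\ln(1+sg)$ is therefore at least $1.2053-6.04\eta$.

**The score $t$.** For $(\mu,\mu)$, the first-order mean is $13\cdot2w\mu Q=0.04441$. Given a test click, the bracket in Eq. (6) has mean square $1/8+3Q/2$. The second moment of $t$ is thus

$$312^2\Big(\frac18+\frac{3Q}2\Big)\frac{2w\mu q}p<368.$$

Since $t\le624$, the logarithm adds less than 0.00186.

The setting $(\tau,\tau)$ contributes at most

$$-\frac{\ln(1-0.273)}s\cdot0.01\cdot2\tau Q\cdot\frac q{2p}<0.01329.$$

For $(\mu,\mu)$, the ratio $(\mathrm e^{m_j}-1)/m_j$ exceeds one by at most $m_j\le0.056\eta$ in the test arm. The mean of $|t|$ is below 3.3, so this adds at most $0.19\eta$. Cross clicks add at most $0.16\eta$. The mean of $-s^{-1}\ln(1-st)$ is therefore at most $0.05956+0.35\eta$.

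**Key length.** The syndrome budget is $2w\mu+1.16\cdot2u\mu\,h(Q)<0.73719$. With $sB=2.6\times10^{-4}$, the net mean is at least

$$0.99974\,(1.2053-6.04\eta)-1.00026\,(0.05956+0.35\eta)-0.73719>0.408-6.4\eta.$$

The terms containing $\epsilon_1$ and $\epsilon_2$ cost less than $6.61\times10^6$ bits. Verification, rounding and the last term of Eq. (4) cost less than 300 bits. This proves Eq. (7). ∎

## Appendix D: Proof of Theorem 3

In this appendix, $g$ and $G$ are expressed in nats. Let $\theta$ be the fraction of the intensity in the mode that clicked. It is uniform on $[0,1]$ before conditioning on the click.

Signals have total intensity $\mu$ and probability $\pi_s$. Decoys have total intensity $\mu$ or $\nu$. Fix $0<\varepsilon\le\delta<1$, and set all weights in $F$, including $f_*$, equal to $f=\log_2(1/\varepsilon)$.

Now $P(k,l)=\pi_sb_n/(n+1)$, with $n=k+l$. Let $k$ be the photon number of the mode that clicked, and put $a=k/(n+1)$. Then $G=-\ln[a+\varepsilon(1-a)]$.

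**The score $t$.** Bob's six projectors span the qubit observables. A bounded score on the decoys of intensity $\mu$ can therefore produce $W[t]=2fp\pi_s\,\mathbb E_\theta T_x$ on one-photon arrivals.

In block $(k,l)$, evaluating the beta integral in Eq. (B1) gives

$$\frac{A_HA_V}{A_H+A_V}=\frac{k+l+3}{k+l+2}\;\pi_s\,\mathbb E_\theta\big[P_x(J)\,\mu\theta(1-\theta)\big].$$

The prefactor is at most $3/2$. On a flip with $n$ emitted photons, the corresponding ratio is $(n+2)/(n+1)\le2$. The second condition in Eq. (3) follows. The first-order mean of $t$ is proportional to $Q$.

**The score $g$.** Given $k$ and $n$, the variable $\theta$ has the $\mathrm{Beta}(k+1,n-k+1)$ distribution. Hence

$$\mathbb E\ln\theta=-\sum_{j=k+1}^{n+1}\frac1j\ge\ln\frac{k+1/2}{n+3/2}.$$

Superadditivity of the geometric mean gives

$$\exp\mathbb E\ln(\theta+\varepsilon)\ge a+\varepsilon+\frac{1-a}{2n+3}.$$

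Using $\ln(1+y)\ge y/(1+y)$, we obtain

$$G+\mathbb E\ln(\theta+\varepsilon)\ge\frac{1-a}{(2n+3)(a+\varepsilon)+1}\ge\frac1{2n+3+1/\delta}\cdot\frac{1-a}{a+\delta}.\tag{D1}$$

The function $(1-\theta)/(\theta+\delta)$ is concave in $1/\theta$, and $\mathbb E(1/\theta)=1/a$ for $k\ge1$. Its mean is therefore at most $(1-a)/(a+\delta)$. This bound also holds trivially for $k=0$.

Put $Y=2\mu+3+1/\delta$. The inequality $y\le\mathrm e^{y-1}$ gives

$$\frac1{2n+3+1/\delta}\ge\gamma(n):=Y^{-1}\mathrm e^{-2(n-\mu)/Y}.$$

Choose $\nu=\mu\mathrm e^{-2/Y}$, so that $b_n\gamma(n)$ is proportional to the Poisson distribution of mean $\nu$.

Give each key round the score $-\ln(\theta+\varepsilon)$. Give each single Z click at intensity $\nu$ the score $C(1-\theta)/(\theta+\delta)$. Here $C$ is chosen so that $C$ times the probability of this decoy with $n$ photons equals $\pi_sb_n\gamma(n)$. Equation (D1) then proves the first condition in Eq. (3) on one-photon arrivals.

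For multi-photon arrivals, a cross click has probability at least $2pq$. It suffices to penalize cross clicks by $1/(2pq)$ times the largest absolute single-click score. The mean cost is $O(\eta^2)$.

**The rate.** Take $Q=0$ and work to first order in $\eta$, in units of $\eta p\pi_s$. Slepian–Wolf reconciliation costs $-2\mu\int_0^1\theta\ln\theta\,d\theta$. The signal score repays this up to $2\mu\varepsilon$.

By Jensen's inequality, $\sum_nnb_n\gamma(n)\ge\mu\gamma(\mu+1)$. The net rate is therefore at least

$$\frac\mu Y\,\mathrm e^{-2/Y}\cdot2\int_0^1\frac{\theta(1-\theta)}{\theta+\delta}\,d\theta-2\mu\varepsilon.$$

Choosing $\delta$ small, then $\mu$ large, then $\varepsilon$ small brings this arbitrarily close to $1/2$ nat. We may also choose $p$ and $\pi_s$ arbitrarily close to one.

With these parameters fixed, the rate divided by $\eta$ is continuous as $\eta,Q\to0$. Taking $s=N^{-1/2}$ removes the finite-size terms as $N\to\infty$. ∎

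## Appendix E: Proof of Theorem 4

### 1. Reduction to an estimation problem

Let Eve keep the lost light and measure the number of photons that reach Bob. This does not change his statistics. The asymptotic key is bounded by the conditional mutual information $I(\mathsf X:\mathsf Y|\mathsf E)$ between the users' data, given Eve's system [18].

Refining Bob's data can only increase this quantity. We refine it to list the analyzer and outcome of every photon. Given the photon numbers, the routing is independent of Alice and Eve, so we may condition on it.

The outcomes are then independent given $\mathsf X$. By subadditivity, each photon $z$ contributes at most $H(z|\mathsf E)-H(z|\mathsf X)$.

Suppose Alice's pulse has total intensity $\lambda$, with fraction $\theta$ in one port of the analyzer in question. Counting Eve's photons in the same basis gives independent Poisson variables $K$ and $K'$, with means

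$$x=(1-\eta)\lambda\theta,\qquad y=(1-\eta)\lambda(1-\theta).$$

For any estimator $\hat\theta(K,K')$, the photon's contribution is at most the mean binary relative entropy $\mathbb E\,\mathcal D(\theta\|\hat\theta)$. The mean number of photons at Bob is $\eta\lambda=\eta(x+y)/(1-\eta)$. The theorem thus follows from the next lemma, stated in nats.

**Lemma.** *There is an estimator such that, for all $x,y\ge0$,*

$$\Psi:=(x+y)\,\mathbb E\,\mathcal D\Big(\frac x{x+y}\Big\|\hat\theta(K,K')\Big)\le\frac12.$$

### 2. Proof of the lemma

Take $\hat\theta(k,l)=c_k/(c_k+c_l)$, with $c_0=0.498$, $c_1=1.95$ and $c_k=k+3/4$ for $k\ge2$. This modifies the estimator of Braess and Sauer [19], who proved the corresponding asymptotic result for a fixed sample size.

Let $\psi$ be the digamma function, and define

$$\omega(x)=\int_0^\infty\frac{x\,\mathrm e^{-t}}{x+t}\,dt.$$

The function $\omega$ is concave with $\omega(0)=0$, and hence subadditive. Jensen's inequality gives $\omega(x)\ge x/(1+x)$.

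The Poisson identities $\mathbb E\psi(K+1)=\ln x+\mathrm e^{-x}\omega(x)/x$ and $x\,\mathbb E\phi(K+1)=\mathbb E[K\phi(K)]$ give

$$\mathrm e^{x+y}\Big(\Psi-\frac12\Big)=\sum_{k,l}\sigma_{kl}\frac{x^ky^l}{k!\,l!}-\mathrm e^y\omega(x)-\mathrm e^x\omega(y)+\omega(x+y).$$

Here, with $n=k+l$,

$$\sigma_{kl}=-k\ln\hat\theta(k-1,l)-l\ln\hat\theta(l-1,k)+k\psi(k)+l\psi(l)-n\psi(n)-\tfrac12,$$

and terms with a zero prefactor are omitted. It suffices to prove

$$\sum_{k,l}\sigma_{kl}\frac{x^ky^l}{k!\,l!}\le(\mathrm e^y-1)\frac x{1+x}+(\mathrm e^x-1)\frac y{1+y}.\tag{E1}$$

**Terms with $l\ge3$.** Put $\Gamma_k=k[\ln c_{k-1}-\psi(k)]$ and $\beta_k=c_k-k-3/4$. We use the standard bounds

$$\psi(n+1)>\ln(n+\tfrac12),\qquad\psi(k)<\ln k-\frac1{2k}-\frac1{12k^2}+\frac1{120k^4}.$$

The first gives $n[\ln(n+\frac12)-\psi(n)]<1$. The second, together with $\ln(1-\frac1{4k})\ge-\frac1{4k}-\frac1{24k^2}$, gives $\Gamma_k>1/4$ for $k\ge3$. Concavity of the logarithm then yields, for $k\ge1$ and $l\ge3$,

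$$\sigma_{kl}\le\frac14-\Gamma_k+\frac{k\beta_{k-1}+l\beta_k}{n+1/2}.$$

In particular, $\sigma_{kl}<0$ when $k,l\ge3$.

Put $r=1/(l+3/2)\le2/9$. Since $\Gamma_1>-0.12$ and $\Gamma_2>0.49$,

$$\sigma_{1l}\le0.57-0.55r,\qquad\tfrac12\sigma_{2l}\le-0.12+0.2r.$$

Using $\ln(1+z)\le z/\sqrt{1+z}$, we also have

$$\sigma_{0l}\le\frac{0.498\,l}{\sqrt{(l-0.25)(l+0.248)}}-\frac12<0.$$

For $a,b>0$, we have $(1+x)(a-bx)\le(a+b)^2/(4b)$. With $a=0.57-0.55r$ and $b=0.12-0.2r$, this bound is below one at both $r=0$ and $r=2/9$. Since $(1+x)(a-bx)$ is linear in $r$, it is below one throughout this interval. Therefore

$$\sum_{k\le2}\sigma_{kl}\frac{x^k}{k!}\le\frac x{1+x}\qquad(l\ge3).$$

These terms, and their mirror images, are covered by the terms of degree at least three in the two exponentials in Eq. (E1).

**Terms with $k,l\le2$.** The coefficients are symmetric, and direct substitution gives

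$$\sigma_{00}=-\tfrac12,\quad\sigma_{10}<0.1932,\quad\sigma_{20}<-0.045,$$
$$\sigma_{11}<0.685,\quad\sigma_{12}<0.262,\quad\sigma_{22}<-0.312.$$

The quadratic $-\frac12+0.1932(x+y)-0.0225(x+y)^2$ is always negative. These terms therefore sum to at most

$$xy\,[0.73+0.131(x+y)-0.078xy].$$

By $1/(1+x)\ge(7-x)/16$, the unused part of the right side of Eq. (E1) satisfies

$$xy\Big[\frac{1+y/2}{1+x}+\frac{1+x/2}{1+y}\Big]\ge\frac{xy}{16}\,\big[14+2.5(x+y)-xy\big].$$

This dominates the preceding expression coefficient by coefficient. Equation (E1), the lemma and Theorem 4 follow. ∎
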